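# Clusters of products of two primes beyond the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q_n$ be the $n$-th product of two distinct primes. We prove unconditionally that $\liminf_n(q_{n+m}-q_n)\le\exp(3.057\sqrt m)$ for all large $m$. The best previous constant, due to Zhao, was $\pi$. The same argument gives $\liminf_n(p_{n+m}-p_n)\le\exp(3.786\,m)$ for the primes, improving Stadlmann's constant $3.8075$.

## 1. Introduction

Let $q_1<q_2<\cdots$ be the $E_2$-numbers, that is, the products of two distinct primes. Put $H_m(E_2)=\liminf_n(q_{n+m}-q_n)$, and let $H_m(\mathbb P)$ be the same quantity for the primes. The known unconditional bounds for large $m$ are as follows.

| Source | Bound for $H_m(E_2)$ |
|---|---|
| Goldston–Graham–Pintz–Yıldırım [GGPY] | $O(me^{m})$ |
| Sono [So, Theorem 1.1] | $\exp((4/3+o(1))\,m/\log m)$ |
| Neshime [So, Remark 7.1]; Liu–Park–Song [LPS] | $O(\sqrt m\,e^{4\sqrt m})$ |
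| Zhao [Z] | $\exp((\pi+o(1))\sqrt m)$ |

Zhao also shows that $\pi$ is optimal for his family of weights at the Bombieri–Vinogradov level. For the primes, the best stated bound I know is Stadlmann's $H_m(\mathbb P)\ll e^{3.8075m}$ [St], which follows [Ma], [P2] and [BI].

**Theorem 1.** *For all sufficiently large $m$,*
$$H_m(E_2)\le \exp(3.057\sqrt m)\qquad\text{and}\qquad H_m(\mathbb P)\le\exp(3.786\,m).$$

The improvement is in the constants in the exponents. The shape of the bounds is unchanged.

The proof has two parts. First, we count only $E_2$-numbers with one very small prime factor, using a sieve with smooth moduli. This needs no distribution hypothesis for $E_2$-numbers, and it works with any minorant for the primes. Second, we construct a minorant with exponent of distribution $93/176=0.5284\ldots$. The exponent $0.5253$ of the minorant in [St] would correspond to the constant $3.065$.

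Write $L=\log x$ and
$$\Delta(f;q,a)=\sum_{n\equiv a\,(q)}f(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}f(n).$$

**Theorem 2.** *Let $\theta=93/176$. There are a constant $c>1-2\cdot10^{-4}$ and functions $\rho_x$, supported on the integers in $[x,2x]$ with no prime factor below $x^{1/6}$, such that*
$$-24\le\rho_x\le 1_{\mathbb P},\qquad \sum_n\rho_x(n)=(c+o(1))\,x/L,$$
*and the following holds. For each $\varepsilon>0$ there is $\delta>0$ such that, for every $A\ge1$,*
$$\sum_{\substack{q\le x^{\theta-\varepsilon}\\ q\text{ squarefree, }x^\delta\text{-smooth}}}\tau(q)^A\sum_{\substack{a\in(\mathbb Z/q)^\times\\ P(a)\equiv0\,(q)}}|\Delta(\rho_x;q,a)|\ll_{A,\varepsilon}xL^{-A}.$$
*The bound is uniform over primitive $P\in\mathbb Z[X]$ of degree at most $A$ and height at most $x^A$ with no real root above $\sqrt x$.*

### Credit

The sieve is that of Maynard and Tao, and the sine profile in §2 is Zhao's. Minorants were introduced into this problem by Baker and Irving [BI]. Section 4 follows Zhang's dispersion method as developed in [P1], together with Stadlmann's idea of fixing $y/n$ modulo $d$. The first Cauchy–Schwarz step in §5 is from [P1].

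The unrefereed manuscript [GS], which concerns $H_1(\mathbb P)$, contains a five-prime minorant and new Type II and Type III estimates. As I recall them, those estimates rest on a rank-four Kloosterman bound as in Lemma 5, and on a fourth moment that discards the unshared moduli as in §5. I have not compared the ranges, which may well agree with mine. I claim no priority for these ideas or for Proposition 4. No result of [GS] is assumed.

### Quoted results

Besides the prime number theorem, the multiplicative large sieve and Weil's bound, we use the following. Here $e_q(z)=e^{2\pi iz/q}$.

**(Q1)** (Bombieri–Vinogradov; Motohashi [Mo]; see [P1, §2].) For fixed $\delta,A>0$,
$$\sum_{q\le x^{1/2-\delta}}\max_{(a,q)=1}|\Delta(f;q,a)|\ll xL^{-A}.$$
This holds for $f=1_{\mathbb P\cap[x,2x]}$. It also holds for a convolution of indicator functions of primes in intervals $I_i\subset[N_i,2N_i]$, where $N_i\ge x^{1/6}$ and $\prod N_i\asymp x$.

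**(Q2)** (Deligne; Birch–Bombieri; see [P1, §6].) For $p\nmid z$ put $S_j(z)=\sum_{x_1\cdots x_j\equiv z\,(p)}e_p(x_1+\dots+x_j)$. Then $|S_j(z)|\le jp^{(j-1)/2}$. If $p\nmid AB\xi$, then
$$\sum_{h\not\equiv0\,(p)}S_3(Ah)\overline{S_3(Bh)}\,e_p(\xi h)\ll p^{5/2}.$$

**(Q3)** ([P2, Lemma 4.1 of the arXiv version].) Let $W=\prod_{p\le\log\log\log x}p$ and $B=\varphi(W)L/W$. For fixed smooth compactly supported $F_j,G_j$ on $[0,\infty)$,
$$\sum\prod_{j=1}^k\frac{\mu(d_j)\mu(d_j')F_j(\frac{\log d_j}L)G_j(\frac{\log d_j'}L)}{[d_j,d_j']}=\Big(\prod_{j=1}^k\int_0^\infty F_j'G_j'+o(1)\Big)B^{-k}.$$
The sum is over tuples for which $W$ and the $[d_j,d_j']$ are pairwise coprime. The same holds with denominators $\varphi([d_j,d_j'])$.

## 2. Theorem 2 implies Theorem 1

Fix a small $\varepsilon>0$, take $\delta$ from Theorem 2, and let $k$ be large in terms of $\varepsilon$. Let $h_1,\dots,h_k$ be the first $k$ primes after $k$. This tuple is admissible and has diameter $O(k\log k)$. Put
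$$\mathcal R=\Big\{t\in[0,1/\log k]^k:\ \sum_j t_j\le\theta/2-\varepsilon\Big\}.$$
For real $\Phi\in L^2(\mathcal R)$, extended by zero, put
$$I=\int\Phi^2,\qquad J_i(t)=\int\Big(\int_0^t\Phi\,dt_i\Big)^2\prod_{j\ne i}dt_j .$$

**Lemma 3.** *If $c\sum_i\int_{1/k}^{1/\log k}J_i(t)\,dt/t>mI$, then $H_m(E_2)\le h_k-h_1$. If $c\sum_iJ_i(1)>mI$, then $H_m(\mathbb P)\le h_k-h_1$.*

*Proof.* The quantities $I$ and $J_i(t)$ are continuous in $\Phi\in L^2$, uniformly in $t$. So we may assume that $\Phi$ is a finite sum of products of smooth one-variable functions, each product supported in a box inside $\mathcal R$. Then $F(t)=\int_{u_j\ge t_j\,\forall j}\Phi(u)\,du$ is a finite sum of products of smooth functions on $[0,\infty)$, and it is supported in $\mathcal R$.

Choose $1\le b\le W$ with every $b+h_j$ coprime to $W$. All sums over $n$ below have $x\le n\le2x$ and $n\equiv b\pmod W$. Put
$$\nu(n)=\Big(\sum_{d_j\mid n+h_j}\mu(d_1)\cdots\mu(d_k)\,F\Big(\frac{\log d_1}L,\dots,\frac{\log d_k}L\Big)\Big)^2 .$$
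Expanding the square and using (Q3) gives $\sum_n\nu(n)=(I+o(1))\,x/(WB^k)$.

Let $p=x^t$ be a prime with $1/k\le t\le1/\log k$, and put
$$S_{i,p}=\sum_{n:\ n+h_i=pn'}\rho_{x/p}(n')\,\nu(n).$$
If $\rho_{x/p}(n')\ne0$, only $d_i=1$ and $d_i=p$ contribute to $\nu(n)$. Thus $\nu(n)$ is the $(k-1)$-dimensional weight attached to $F|_{t_i=0}-F|_{t_i=t}$. The mixed derivative of this function is $\pm\int_0^t\Phi\,dt_i$.

Expand the square. A tuple contributes only if $W$, $p$ and the $[d_j,d_j']$, $j\neq i$, are pairwise coprime. It then confines $n'$ to one reduced class modulo $q=W\prod_{j\ne i}[d_j,d_j']$. This class is a root of the primitive polynomial
$$P(X)=(pX-b-h_i)\prod_{j\ne i}(pX-h_i+h_j).$$
Since $k$ is large, $q\le(x/p)^{\theta-\varepsilon}$ and $q$ is $(x/p)^\delta$-smooth. Each $q$ arises $\tau(q)^{O_k(1)}$ times.

We may therefore apply Theorem 2 at $x/p$. The shifted endpoints cost $x^{o(1)}$, and dropping coprimality to $p$ in the main term costs $xL^{O(1)}/p^2$. By (Q3), uniformly in $p$,
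$$S_{i,p}=\frac{cJ_i(t)+o(1)}{p(1-t)}\cdot\frac x{WB^k}.$$

At most one of these primes $p$ can make $(n+h_i)/p$ prime. Hence
$$\sum_{p\mid n+h_i}\rho_{x/p}\big((n+h_i)/p\big)\le1_{E_2}(n+h_i).$$
Summing over $p$ and $i$, the first hypothesis gives $\sum_n\big(\sum_i1_{E_2}(n+h_i)-m\big)\nu(n)>0$ for all large $x$. This proves the first claim. For the second, use the same argument with $p=1$ and the function $F|_{t_i=0}$. ∎

Now let $T=\theta/2-2\varepsilon$ and $\Lambda=\log(k/\log k)$. Let $\phi:[0,1]\to[0,\sqrt2]$ satisfy $\int\phi^2=1$. Define $g(t)=k$ on $[0,k^{-2}]$,
$$g(t)=\Big(\frac T{k\Lambda}\Big)^{1/2}\frac{\phi(s)}t\quad\text{on }[1/k,1/\log k],\qquad s=\frac{\log(kt)}\Lambda,$$
and $g=0$ elsewhere. Then
$$1\le\int g^2\le1+\frac{2T}\Lambda,\qquad k\int tg(t)^2\,dt=T+\frac1{2k}.$$

Take $\Phi=1_{\mathcal R}\prod_jg(t_j)$. A sum of $k-1$ independent variables with density $g^2/\int g^2$ has mean at most $T+1/(2k)$ and variance $O(1/\log k)$. By Chebyshev's inequality it is at most $T+\varepsilon-1/\log k$ with probability $1-o(1)$ as $k\to\infty$. On that event the cutoff $\mathcal R$ does not restrict the remaining variable. Therefore
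$$\frac1I\sum_iJ_i(t)\ge(1-o(1))\,k\Big(\int_0^tg\Big)^2\ge(1-o(1))\,T\Lambda\Big(\int_0^s\phi\Big)^2 .$$

With $\phi(s)=\sqrt2\cos(\pi s/2)$, the first hypothesis of Lemma 3 holds for $m<(4cT/\pi^2-o(1))\Lambda^2$. With $\phi=1$, the second holds for $m<(cT-o(1))\Lambda$. Since $\varepsilon$ is arbitrary,
$$\limsup_m\frac{\log H_m(E_2)}{\sqrt m}\le\frac\pi{\sqrt{2c\theta}}<3.0564,\qquad\limsup_m\frac{\log H_m(\mathbb P)}m\le\frac2{c\theta}<3.7858 .$$
This proves Theorem 1.

## 3. The minorant

### Conventions

Fix a small $\varepsilon>0$, and let $\delta$ be sufficiently small in terms of $\varepsilon$. We write $X\lesssim Y$ for $X\ll x^{C\delta}Y$ with $C$ absolute, and $X\approx Y$ for $X\lesssim Y\lesssim X$. Exponents are written over $880$, so that $\theta=465/880$. A bar over a residue denotes its inverse.

A *modulus* is a squarefree $x^\delta$-smooth integer $q\le x$ together with a reduced root $a$ of $P$ modulo $q$. Sums over moduli include the sum over these $x^{o(1)}$ roots. For $1\le Z\le q$, the integer $q$ has a divisor in $(Zx^{-\delta},Z]$.

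A sequence is *at scale $N$* if it is supported on $n\asymp N$ and is $O(x^{o(1)})$. It is *smooth at scale $N$* if it is given by a function $\psi$ supported on $t\asymp N$ with $\psi^{(j)}\ll_j(x^\delta/N)^j$ for all $j\ge0$.

For coprime moduli $u,v$ put
$$\eta_v(n)=\prod_{p\mid v}\Big(1_{n\equiv a\,(p)}-\frac{1_{p\nmid n}}{p-1}\Big)=\frac1{\varphi(v)}\sum_{\chi\ (v)\text{ primitive}}\chi(n)\overline{\chi(a)},\qquad T_{u,v}(n)=1_{n\equiv a\,(u)}\,\eta_v(n).$$
The function $T_{u,v}(n)$ vanishes unless $(n,uv)=1$, and
$$|T_{u,v}(n)|\le\prod_{p\mid uv,\ p\nmid P(n)}(p-1)^{-1}.$$
So for $n\asymp x$ and squarefree $g\le x$, the divisor bound for $P(n)$ gives
$$\sum_{u,v:\ g\mid uv}|T_{u,v}(n)|\ll x^{o(1)}\lambda_g(n),\qquad\lambda_g(n):=1_{(n,g)=1}\frac{(g,P(n))}g,\qquad\sum_{n\,(g)}\lambda_g(n)\ll x^{o(1)}.\tag{1}$$

Define the seminorm
$$\mathcal D(f)=\sum_{q_0,v}\Big|\sum_nf(n)T_{q_0,v}(n)\Big|,$$
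where the sum is over coprime moduli with
$$x^{1/2-5\delta}<q_0\le x^{1/2-4\delta},\qquad v>x^{3\delta},\qquad q_0v\le x^{\theta-\varepsilon}.$$
By (1), $\mathcal D(f)\ll x^{o(1)}\|f\|_1$ for $f$ supported on $n\asymp x$.

**Proposition 4.** *Let $\alpha$ be at scale $M$, let $\beta$ be at scale $N$, and let $\psi_i$ be smooth at scale $N_i$. Then $\mathcal D(f)\ll x^{1-\delta/10}$ in each of the following cases, provided the product of the scales is $\asymp x$.*

- **(0)** *$f=\alpha*\beta$, with $\beta$ smooth and $N\gg x^{516/880}$.*
- **(I)** *$f=\alpha*\beta$, with $\beta$ smooth and $x^{314/880}\ll N\ll x^{1/2}$.*
- **(II)** *$f=\alpha*\beta$, with $M,N\gg x^{364/880}$.*
- **(III)** *$f=\alpha*\psi_1*\psi_2*\psi_3$, with $M\ll x^{106/880}$ and $x^{1/4}\ll N_1\ll x^{1/2}$.*

Case (0) follows from Poisson summation, since $n\mapsto T_{q_0,v}(mn)$ has mean zero and period at most $x^\theta$. The other cases are proved in §§4–5. We first deduce Theorem 2.

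### Definition and density

Let $\sigma=364/880$ and $z=x^{1-2\sigma}=x^{19/110}$. For $n\in[x,2x]$ put
$$\rho_x=1_{\mathbb P}-\rho^*,\qquad\rho^*(n)=\tfrac15\,\#\{(p_1,\dots,p_5):\ p_1\cdots p_5=n,\ \ p_ip_j<x^\sigma\text{ for all }i\ne j\}.$$
All these primes exceed $z$, and $0\le\rho^*\le24$. By the prime number theorem,
$$1-c=24\int\frac{d\alpha_1\cdots d\alpha_4}{\alpha_1\cdots\alpha_5},$$
over the region $\alpha_1\ge\dots\ge\alpha_5$, $\sum\alpha_i=1$, $\alpha_1+\alpha_2\le\sigma$.

Use the coordinates $y_i=\alpha_i-\alpha_{i+1}\ge0$, for which $dy=5\,d\alpha$. The region becomes the simplex $3y_1+6y_2+4y_3+2y_4\le5\sigma-2=3/44$. Since every $\alpha_i\ge19/110$,
$$1-c\le\frac1{5\cdot144}\Big(\frac3{44}\Big)^4\Big(\frac{110}{19}\Big)^5<2\cdot10^{-4}.$$

### Reduction to $\mathcal D(\rho_x)$

The bound in (Q1) holds for $\rho^*$. To see this, enclose its region between two unions of boxes of side ratio $1+L^{-B}$, with $B$ large, and apply (Q1) to each box. So the bound holds for $\rho_x$. By Cauchy–Schwarz and the trivial bound $\Delta\ll x/\varphi(q)$, it also holds with weights $\tau(q)^{O(1)}$.

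For a modulus $q>x^{1/2-\delta}$, choose $q_0\mid q$ in the range above. On the support of $\rho_x$,
$$1_{n\equiv a\,(q)}=\sum_{ve=q/q_0}\frac{T_{q_0,v}(n)}{\varphi(e)},\qquad T_{q_0,v}(n)=\sum_{v'e'=v}\frac{\mu(e')}{\varphi(e')}1_{n\equiv a\,(q_0v')}.$$
Insert the second identity in the terms with $v\le x^{3\delta}$. These terms give the main term $\varphi(q)^{-1}\sum\rho_x$, together with discrepancies to moduli $q_0v'\le x^{1/2-\delta}$ weighted by $1/\varphi(ee')$. The discrepancies are acceptable by the previous paragraph.

The terms with $v>x^{3\delta}$ contribute $x^{o(1)}\mathcal D(\rho_x)$ in total. It therefore suffices to prove
$$\mathcal D(\rho_x)\ll x^{1-\kappa+o(1)},\qquad\kappa=\delta/100.\tag{2}$$

### Proof of (2)

Let $\mathbf 1_z$ be the indicator of integers with no prime factor below $z$. Let $t_j(n)$ count the ordered factorizations of $n$ into $j$ such integers, all greater than $1$. Since $z^6>2x$, Linnik's identity gives, on $[x,2x]$ and away from proper prime powers,
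$$\rho_x=t_1-\tfrac12t_2+\tfrac13t_3-\tfrac14t_4+\big(\tfrac15t_5-\rho^*\big).$$
The prime powers are negligible.

Below we localize at most five variables to intervals of ratio $1+O(x^{-\kappa})$. This produces $x^{5\kappa+o(1)}$ boxes. Those meeting the boundary of the relevant region have total $\ell^1$ mass $x^{1-\kappa+o(1)}$ and may be discarded. So it suffices to treat each remaining box by Proposition 4.

The function $t_5-5\rho^*$ counts products of five primes $\ge z$ in which some pair has product at least $x^\sigma$. The other three primes have product at least $z^3>x^\sigma$. So (II) applies to each box.

The other terms are linear combinations of the convolution powers $\mathbf 1_z^{*j}$ with $1\le j\le4$. Expand each factor by Möbius inversion and write $n=dm_1\cdots m_j$. Here $d$ is a product of $j$ squarefree integers composed of primes below $z$, weighted by their Möbius signs. Localize $d$ sharply, and localize the $m_i$ by a smooth partition of unity.

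Write the scales of $d,m_1,\dots,m_j$ as $X^{\nu_0},X^{\nu_1},\dots,X^{\nu_j}$, where $X\asymp x$, $\sum\nu_i=1$ and $d\ge X^{\nu_0}$. Pad with zeros, and order so that $\nu_1\ge\dots\ge\nu_4\ge0$. For $I\subset\{1,2,3,4\}$ put $\nu_I=\sum_{i\in I}\nu_i$.

*Suppose some $I$ has $\nu_I\le1-\sigma$ and $\nu_0+\nu_I\ge\sigma$.* Label a prime $p$ in the $i$-th squarefree factor of $d$ by $4p+i$, and list the primes by increasing label. Write $d=d_1d_2$, where $d_1$ is the shortest initial product with $d_1X^{\nu_I}\ge X^\sigma$. Every prime is below $x^{1-2\sigma}$, so $d_1X^{\nu_I}\ll x^{1-\sigma}$.

The only conditions linking $d_1$ and $d_2$ are an inequality between two labels and the localization of $d_1d_2$. Perron's formula removes them at the cost of a factor $L^{O(1)}$. After dyadic subdivision, (II) applies.

*Suppose instead that $\nu_I\le1-\sigma$ always implies $\nu_0+\nu_I<\sigma$.* If $\nu_1>1-\sigma$, then (0) applies. Otherwise $\nu_1<\sigma$, and there are two cases.

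- If $\nu_2+\nu_3>1-\sigma$, then $\nu_1>(1-\sigma)/2>1/4$ and $\nu_1+\nu_2+\nu_3>\frac32(1-\sigma)=774/880$. So (III) applies.
- Otherwise $\nu_0+\nu_2+\nu_3<\sigma$. Then $\nu_4<\sigma/2$ and $\nu_1>1-\frac32\sigma=334/880$. So (I) applies.

This proves (2), and with it Theorem 2.

## 4. Proof of (I) and (II)

### A large sieve inequality

**Lemma 5.** *Let $s$ be squarefree. For $p\mid s$, define $E_p$ on $\mathbb F_p$ by $E_p(0)=0$ and $E_p(n)=e_p(A_p\bar n)+\epsilon_p$ for $n\ne0$, where $p\nmid A_p$ and $|\epsilon_p|\le2/p$. Put $E=\prod_{p\mid s}E_p$. Then, for $Z\ge1$ and any complex $a_t$,*
$$\sum_{|w|,|d|\le Z}\Big|\sum_{t\,(s)}a_tE\big(d(w+dt)\big)\Big|^2\ll s^{o(1)}\big(Z^2+s^{3/2}\big)\sum_t|a_t|^2 .$$

*Proof.* For $\xi\in\mathbb F_p^2$ consider the matrix
$$\mathcal M_{p,\xi}(t,t')=\sum_{w,d\,(p)}E_p(d(w+dt))\,\overline{E_p(d(w+dt'))}\;e_p(\xi_1w+\xi_2d).$$
We claim that its operator norm is $O(p^2)$ always, and $O(p^{3/2})$ if $\xi\ne0$.

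Suppose first that $\epsilon_p=0$. For fixed $d\ne0$, the matrix $E_p(d(w+dt))$ in $(w,t)$ is, up to permutations, a convolution whose eigenvalues are Kloosterman sums. So the full $p^2\times p$ matrix has norm at most $2p$. Restoring $\epsilon_p$ changes this matrix by $O(p^{1/2})$ in norm, and hence changes $\mathcal M_{p,\xi}$ by $O(p^{3/2})$. This proves the first bound. It also lets us take $\epsilon_p=0$ in proving the second.

Let $\xi\ne0$, $A=A_p$ and $\lambda(t)=\xi_2-\xi_1t$. The diagonal entries are $\sum_{n,d\ne0}e_p(\xi_1n+\lambda(t)d)=O(p)$. For $t\ne t'$, the substitution $n=w+dt$, $n'=w+dt'$ gives
$$\mathcal M_{p,\xi}(t,t')=\sum_{\substack{n,n'\ne0\\ n\ne n'}}e_p\Big(\frac{A(t'-t)}{nn'}+\frac{n\lambda(t')-n'\lambda(t)}{t-t'}\Big).$$
By Weil's bound, including the terms $n=n'$ changes each entry by $O(p^{1/2})$, and so changes the norm by $O(p^{3/2})$. The completed sum is $1$ if $\lambda(t)\lambda(t')=0$. Otherwise it equals
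$$S_3\Big(\frac{A\lambda(t)\lambda(t')}{t-t'}\Big)=S_3\Big(\frac A{\omega(t)-\omega(t')}\Big),$$
where $\omega(t)=1/(\xi_1\lambda(t))$ if $\xi_1\ne0$, and $\omega(t)=t/\xi_2^2$ if $\xi_1=0$.

The map $\omega$ is injective, so this is a submatrix of a convolution matrix. The eigenvalues of the convolution are $\sum_{u\ne0}S_3(A\bar u)e_p(bu)$. This sum is $-1$ for $b=0$, and it is $S_4(Ab)=O(p^{3/2})$ for $b\neq0$. The claim follows.

Now majorize the box $|w|,|d|\le Z$ by a nonnegative function whose Fourier transform is supported in a ball of radius $O(1/Z)$, and apply Poisson summation modulo $s$. By the Chinese remainder theorem, the matrices that arise are tensor products of the local ones. The left side of the lemma is therefore
$$\ll\frac{Z^2}{s^2}\sum_{\xi\in\mathbb Z^2,\ |\xi|\ll s/Z}s^{3/2+o(1)}(\xi_1,\xi_2,s)^{1/2}\sum_t|a_t|^2 .$$
The term $\xi=0$ gives $s^{o(1)}Z^2$, and the other terms give $s^{3/2+o(1)}$. ∎

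### A counting lemma

**Lemma 6.** *Let $MN\asymp x$, $N\ll M$ and $R\approx N$. Let $k=k_0k_1$ be squarefree with $k_0\lesssim1$. Put $Y=x^{2\delta}Rk/M$, and assume $N/Y\ge x^{3/10+\varepsilon}$.*

*For each $p\mid k_1$, fix integers $b_p,b_p'$ and a unit $a_p$ modulo $p$. Let $G_p$ be either $1_{\,\cdot\,\equiv a_p}$ or the corresponding $\eta_p$, with the second choice made for at least one $p$. Let $|G_0(m,n,r)|\le1$ have period $k_0$ in each variable. Let $\phi_r,\psi_r$ be uniformly smooth at scales $M,N$. Then, summing over moduli $r\asymp R$ coprime to $k$,*
$$\sum_r\Big|\sum_{mn\equiv a\,(r)}\phi_r(m)\psi_r(n)\,G_0(m,n,r)\prod_{p\mid k_1}G_p\big((m+b_pr)(n+b_p'r)\big)\Big|\lesssim\frac{x^{1-\varepsilon/2}}k .$$

*Proof. Step 1: Poisson summation in $m$ modulo $rk$.* Frequencies $|y|>Y$ are negligible. The weight of the frequency $y$ is $\int\phi_r(rkt)e^{-2\pi iyt}dt$, where $t\asymp M/(Rk)$. Take this integral outside the absolute values.

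For $p\mid r$ set $a_p=a$ and $b_p=b_p'=0$. The local Fourier transform at $p\mid rk_1$ is a unimodular factor, independent of $r$ and $n$, times
$$1_{p\nmid n+b_p'r}\Big(e_p\big(a_py\,\overline{(rk/p)(n+b_p'r)}\big)+\epsilon_p\Big).\tag{3}$$
The unimodular factor is $e_p(-yb_p\overline{k/p})$ for $p\mid k_1$, and $1$ for $p\mid r$. We have $\epsilon_p=0$ unless $G_p=\eta_p$. If $G_p=\eta_p$, then $\epsilon_p=1/(p-1)$ for $p\nmid y$, and (3) vanishes for $p\mid y$. In particular $y=0$ contributes nothing.

The local transform modulo $k_0$ is $\lesssim1$, and it has period $k_0$ in $y,n,r$. Let $\widehat G(y,n,r)$ be its product with all the factors (3). It now suffices to show that, for $|c_y|\le1$,
$$\sum_r\Big|\sum_{0<|y|\le Y}c_y\sum_n\psi_r(n)\widehat G(y,n,r)\Big|\lesssim RNx^{-\varepsilon/2}.\tag{4}$$

*Step 2: factoring $r$.* Put $Z=Nx^{-\varepsilon}/Y\ge x^{3/10}$. Split the $y$-sum according to $g=(y,rk_1)\le Y$. Since $r/(g,r)\ge Z$, we can write $r=dr_1$ with $Zx^{-\delta}<d\le Z$ and $(d,g)=1$.

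Fix the modulus $r_1$ and the divisor $g$ of $s:=r_1k_1$. There are $\lesssim R/Z$ choices. We have
$$s\approx MY/Z\approx x^{1-\varepsilon}/Z^2,\qquad\text{so}\qquad s^{3/2}\lesssim Z^2.\tag{5}$$
The conditions on $y$ are now $(y,s)=g$ and $(y,d)=1$. We must show that the sum over $d$ is $\lesssim ZNx^{-\varepsilon/2}$.

*Step 3: a change of variables.* Write $n=wy+dj$ with $0\le w<d$. Then $|j|\le J$ for some $J\approx N/Z$ with $J\ge Y$. Choose $C$ with $C\equiv b_p'r_1\pmod p$ for all $p\mid s$. The factors of $\widehat G$ behave as follows.

- Those at $p\mid d$ depend only on $w$ and the modulus $d$, and are bounded by $1$.
- Those at $p\mid g$ depend only on $j$, since $n+Cd\equiv d(j+C)\pmod p$.
- Those at $p\mid s/g$ multiply to $E(d(w+dt))$, where $t\equiv(j+C)\bar y\pmod{s/g}$ and $E$ is as in Lemma 5.
- The factor at $k_0$ depends only on $(y,j)$ once $(w,d)$ is fixed modulo $k_0$. There are $\lesssim1$ such classes.

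Move the sum over $w$ outside the absolute values. Since $wY,dJ\lesssim N$, partial summation in $y$ and $j$ removes the weight $\psi_r(wy+dj)$ at a cost $\lesssim1$. Detect $(y,d)=1$ by Möbius inversion. For some $|c_{y,j}|\le1$ independent of $w$ and $d$, the sum over $d$ is then
$$\lesssim\sum_{e\le Y}\ \sum_{d\le Z,\ e\mid d}\ \sum_{0\le w\le Z}\Big|\sum_{y,j:\ e\mid y}c_{y,j}E\big(d(w+dt)\big)\Big|\lesssim\sum_{e\le Y}\Big(\frac{Z^2}e\Big)^{1/2}\big(Z^2\mathcal N_e\big)^{1/2}.$$
The last step uses Cauchy–Schwarz, Lemma 5 and (5). Here $\mathcal N_e$ counts the pairs $(y,j),(y',j')$ with $e\mid y$ and $e\mid y'$ that give the same $t$.

*Step 4: counting the pairs.* Fix $y,y'$. The integer $jy'-j'y$ is $O(JY)$. It lies in a fixed class modulo $s/g$, and it is divisible by $g$. Since $JY\approx NY/Z\lesssim s$, it takes $\lesssim1$ values. Each value occurs $O\big(1+J(y,y')/\max(|y|,|y'|)\big)$ times.

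Summing over $y,y'$ gives $\mathcal N_e\lesssim JY/e$. The sum over $d$ is therefore $\lesssim Z^2(NY/Z)^{1/2}=ZNx^{-\varepsilon/2}$. This proves (4). ∎

### The first Cauchy–Schwarz step

In both (I) and (II) we may assume $N\le x^{1/2}$. Factor each $q_0=ru$ with $Nx^{-6\delta}<r\le Nx^{-5\delta}$, and restrict to dyadic ranges $r\asymp R$, $u\asymp U$, $v\asymp V$. Then
$$R\approx N,\quad R\ll Nx^{-5\delta},\qquad RU^2\approx M,\quad RU^2\ll Mx^{-2\delta},\qquad V\lesssim x^{25/880-\varepsilon}.$$
This part of $\mathcal D(f)$ equals
$$\Sigma=\sum_{r,u,v}c_{r,u,v}\sum_{mn\equiv a\,(r)}\alpha_m\beta_nT_{u,v}(mn),$$
where $|c_{r,u,v}|\le1$, and $c_{r,u,v}=0$ unless $r,u,v$ are pairwise coprime.

Let $\Psi\ge0$ be a fixed smooth function, compactly supported in $(0,\infty)$, that is at least $1$ on the rescaled supports of $\alpha$ and $\beta$. Cauchy–Schwarz in $(r,m)$ gives $\Sigma^2\ll x^{o(1)}MR\,\Theta_1$, where
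$$\Theta_1=\sum_{r,m}\Psi\Big(\frac mM\Big)\Big|\sum_{n:\ mn\equiv a\,(r)}\beta_n\sum_{u,v}c_{r,u,v}T_{u,v}(mn)\Big|^2 .$$
It suffices to show that
$$\Theta_1\ll x^{1-\delta/4+o(1)}N/R.\tag{6}$$

Expand the square, with variables $n_j,u_j,v_j$ for $j=1,2$. Necessarily $n_2=n_1+\ell r$ with $|\ell|\ll N/R\lesssim1$.

Consider the terms with $g=(u_1v_1,u_2v_2)>x^{\delta/2}$. By (1), the variables $r,m,n_1,u_1,v_1,g$ have total weight $x^{1+o(1)}$. For each choice of these, the sum over $n_2,u_2,v_2$ is
$$\ll x^{o(1)}\sum_\ell\lambda_g\big(m(n_1+\ell r)\big)\ll x^{o(1)}\Big(\frac N{Rg}+1\Big).$$
These terms therefore contribute $O(x^{1-\delta/2+o(1)}N/R)$. Let $\Theta_1^\flat$ be the sum of the remaining terms.

**Case (I).** Fix $\ell$ and the moduli $u_j,v_j$. Apply Lemma 6 with $k=[u_1v_1,u_2v_2]$, $k_0=g$ and $\psi_r(n)=\beta(n)\overline{\beta(n+\ell r)}$. Some prime of $v_1$ divides $k_1$, since $v_1>x^{3\delta}$. Also $Y\lesssim V^2\lesssim x^{50/880-2\varepsilon}$, so $N/Y\ge x^{3/10+\varepsilon}$. Summing over the fixed variables gives $\Theta_1^\flat\lesssim x^{1-\varepsilon/2}$, which proves (6).

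### The second Cauchy–Schwarz step: case (II)

Cauchy–Schwarz in $(r,u_1,u_2,n_1,n_2)$ gives $|\Theta_1^\flat|^2\ll x^{o(1)}U^2N^2\,\Theta_2$, where
$$\Theta_2=\sum_{r,u_1,u_2}\ \sum_{n_1\equiv n_2\,(r)}\Psi\Big(\frac{n_1}N\Big)\Psi\Big(\frac{n_2}N\Big)\Big|\sum_{m:\ mn_1\equiv a\,(r)}\Psi\Big(\frac mM\Big)\sum_{v_1,v_2}c_{r,u_1,v_1}\overline{c_{r,u_2,v_2}}\prod_{j=1}^2T_{u_j,v_j}(mn_j)\Big|^2 .$$
The inner sum keeps the condition $(u_1v_1,u_2v_2)\le x^{\delta/2}$. For (6) it suffices to show that
$$\Theta_2\ll x^{2-\delta/2+o(1)}(RU)^{-2}.\tag{7}$$

Expand the square, with variables $m_i,v_{i1},v_{i2}$ for $i=1,2$. Necessarily $m_2=m_1+\ell' r[u_1,u_2]$ with $|\ell'|\ll x^{\delta/2}M/(RU^2)\lesssim1$.

Let $g'$ be the product of the primes that divide both $v_{11}v_{12}$ and $v_{21}v_{22}$ but do not divide $u_1u_2$. Consider the terms with $g'>x^\delta$. By (1), the variables other than $m_2,v_{21},v_{22}$, including $g'$, have total weight $x^{1+o(1)}N/R$. The sum over the remaining three variables is
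$$\ll x^{o(1)}\sum_{g_1g_2=g'}\sum_{\ell'}\lambda_{g_1}(m_2n_1)\lambda_{g_2}(m_2n_2)\ll x^{o(1)}\Big(\frac{x^{\delta/2}M}{RU^2g'}+1\Big)\ll\frac{x^{-\delta/2+o(1)}M}{RU^2}.$$
So these terms satisfy (7).

In the other terms, fix $\ell,\ell'$ and the six moduli $u_j,v_{ij}$. Let $k$ be the least common multiple of these six, and let $k_0$ be the product of the primes dividing at least two of them. Then $k_0\le x^{\delta/2}x^{\delta/2}x^\delta<v_{11}$.

The sum over $r,m_1,n_1$ is bounded by one of the form in Lemma 6, with $b_p\in\{0,\ell'[u_1,u_2]\}$ and $b_p'\in\{0,\ell\}$. Here $Y\lesssim V^4\lesssim x^{100/880-4\varepsilon}$, so $N/Y\ge x^{3/10+\varepsilon}$. These terms therefore total $\lesssim x^{1-\varepsilon/2}$. Since $RU\ll x^{1/2}$, this proves (7), and with it (II). ∎

## 5. Proof of (III)

### Complete sums

Let $\mathfrak g(\chi)$ denote the Gauss sum. For squarefree $q$ and units $A,B$ modulo $q$, put
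$$K_q(n)=\frac1{q\varphi(q)}\sum_{\chi\ (q)\text{ primitive}}\mathfrak g(\chi)^3\,\overline{\chi(n)},\qquad C_q(A,B;\xi)=q^{-1/2}\sum_{h\,(q)}K_q(Ah)\overline{K_q(Bh)}e_q(\xi h).$$
We need four facts.

- **(a)** $K_{qq'}(n)=K_q(n\,\overline{q'}^{\,3})K_{q'}(n\bar q^{\,3})$ for coprime $q,q'$. This is the twisted multiplicativity of Gauss sums.
- **(b)** The matrix $C_q(\cdot,\cdot\,;\xi)$ has norm at most $q^{1/2}$. Indeed, testing on characters shows that the matrix $K_q(Ah)$ has singular values $q^{1/2}$ or $0$.
- **(c)** $C_q(A,B;\xi)\ll q^{o(1)}(\xi,q)^{1/2}$. This follows from (a) and (Q2), since $K_p=p^{-1}S_3+O(p^{-2})$ on units.
- **(d)** The sum $q^{-1/2}\sum_hK_q(Ah)e_q(\xi h)$ is $O(q^{o(1)})$, and it vanishes unless $(\xi,q)=1$. Indeed, for $q=p\nmid\xi$ it equals $p^{-1/2}\big(S_2(-A\bar\xi)-\frac1{p-1}\big)$.

### Reductions

Expanding $1_{n\equiv a\,(q_0)}=\sum_{q_1e=q_0}\eta_{q_1}(n)1_{(n,e)=1}/\varphi(e)$ shows that $\mathcal D(f)\ll x^{o(1)}\max_{e,D}\Sigma$, where
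$$\Sigma=\sum_{q\asymp D,\ (q,e)=1}\Big|\sum_{(n,e)=1}f(n)\eta_q(n)\Big|,\qquad e\le x,\quad x^{3\delta}\ll D\ll x^{\theta-\varepsilon}.$$
If $D\le x^{1/2-\delta}$, the large sieve applied to $\psi_1*(\alpha*\psi_2*\psi_3)$ gives
$$\Sigma\ll x^{o(1)}\big(Dx^{1/2}+x^{7/8}+x/D\big)\ll x^{1-\delta+o(1)}.$$
So assume $D>x^{1/2-\delta}$.

Absorb the coprimality to $e$ into $\alpha$, and remove it from the smooth variables by Möbius inversion. This replaces $N_i$ by $N_i/e_i$ and each root $a$ by $a\,\overline{e_1e_2e_3}$, for $x^{o(1)}$ choices of $e_i\mid e$. Fix one choice and keep the old notation. From now on we use only that $N:=N_1N_2N_3\ll x/M$.

Expand $\eta_q$ in primitive characters and apply Poisson summation in the three smooth variables. The dual variables may be restricted to $0<|h_i|\le x^{2\delta}D/N_i$. Their weights are $\int\psi_i(qt_i)e^{-2\pi ih_it_i}dt_i$ with $t_i\asymp N_i/D$. Taking these integrals outside, we obtain
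$$\Sigma\lesssim1+\frac N{D^2}\sum_q\Big|\sum_{0<|h|\le H}b_h\sum_{(m,q)=1}\alpha_mK_q(ah\bar m)\Big|,$$
where $H=x^{6\delta}D^3/N$, and the coefficients $|b_h|\le1$ are independent of $q$.

Put $S=x^{206/880}$ and $R_1=D/S^2$. Factor each $q=r_1r_2s$ with $r_2,s\in(Sx^{-\delta},S]$, so that $r_1\approx R_1$. Write $r=r_1r_2$. Cauchy–Schwarz in $(r_1,r_2,h)$ gives
$$\Sigma^2\lesssim1+\frac{N^2}{D^4}\cdot\frac DS\,H\,\Theta,\qquad\Theta=\sum_{r_1,r_2}\sum_h\Psi\Big(\frac hH\Big)\Big|\sum_{s,m}c_{r_1,r_2,s}\,\alpha_mK_{rs}(ah\bar m)\Big|^2.\tag{8}$$
Here $|c_{r_1,r_2,s}|\le1$, and $\Psi$ is now a nonnegative majorant of $1_{[-1,1]}$ with compactly supported Fourier transform.

Expand the square, with variables $s_i,m_i$ for $i=1,2$. Write $g=(s_1,s_2)$ and $s_i=gt_i$. Apply Poisson summation in $h$ modulo $rgt_1t_2\approx DS/g$. The frequencies satisfy $|\xi|\lesssim DS/(gH)$. Each complete sum, divided by the square root of its modulus, carries a weight $\lesssim H(DS/g)^{-1/2}$.

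By (d), the frequency $\xi=0$ survives only if $t_1=t_2=1$. By (b), its contribution to $\Theta$ is $\lesssim DHM$.

### Nonzero frequencies

Fix the modulus $r_2$ and the integers $g$ and $\xi\ne0$. Put $g'=(\xi,r_2)$ and $r'=r_2/g'$. Since $g'\le|\xi|\lesssim SN/D^2\lesssim S/M$, we have
$$M\lesssim r'\le S.$$

By (a), (c) and (d), the sum over $m_1,m_2$ of the normalized complete sum has the form
$$\mathcal B=\sum_{m_1,m_2}\alpha'(m_1)\,\alpha''(m_2)\,\Gamma(m_1,m_2)\,C_{r'}(X\bar m_1,Y\bar m_2;1).$$
Here $\alpha',\alpha''\lesssim1$ absorb the factors modulo $t_1,t_2$. The function $\Gamma$ has period $r_1gg'$ in each variable and is $\lesssim(\xi,rg)^{1/2}$. Modulo $r'$ we have
$$X=c_0\,t_2\,\overline{(r_1t_1)}^{\,2},\qquad Y=c_0\,t_1\,\overline{(r_1t_2)}^{\,2},\qquad c_0=a\,\bar\xi\,\overline{(gg')}^{\,2}.$$
The unit $c_0$ is fixed.

For units $X,B,B'$ modulo $r'$, define
$$G_X(B,B')=\sum_{m_1\asymp M,\ (m_1,r')=1}C_{r'}(X\bar m_1,B;1)\,\overline{C_{r'}(X\bar m_1,B';1)}.$$
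Cauchy–Schwarz in $m_1$ and in the class of $m_2$ modulo $r_1gg'$ gives
$$|\mathcal B|^2\lesssim(\xi,rg)\,Mr_1gg'\sum_{m\equiv m'\,(r_1)}\big|G_X(Y\bar m,Y\overline{m'})\big|,\tag{9}$$
where $m,m'\asymp M$ are coprime to $r'$. By (c), the terms $m=m'$ contribute $\lesssim M^2$ to the last sum.

We bound the terms $m\ne m'$ on average over $r_1,t_1,t_2$. The matrix $G_X$ equals $\mathcal C^{\mathsf T}\mathcal N\,\overline{\mathcal C}$. Here $\mathcal C=C_{r'}(\cdot,\cdot\,;1)$, and $\mathcal N$ is the diagonal matrix counting the $m_1$ with $X\bar m_1$ in each class. Since $r'\gtrsim M$, the squared Hilbert–Schmidt norm of $\mathcal N$ is $\lesssim M$. So (b) gives
$$\sum_{X,B,B'}|G_X(B,B')|^2\lesssim r'^3M.\tag{10}$$

Fix $\ell=(m,m')$. We count the tuples $(r_1,t_1,t_2,m,m')$ with $m\ne m'$ that give a prescribed triple $(X,B,B')=(X,Y\bar m,Y\overline{m'})$.

- The ratio $m'/m$ is fixed modulo $r'$. For two distinct pairs with the same gcd and this ratio, the fractions $m/(m+m')$ differ by $\gg r'/M^2$. So there are $O(1+M^2/r')$ pairs $(m,m')$.
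- Since $r_1\mid m-m'$, there are then $x^{o(1)}$ choices of $r_1$.
- Now $Y$ is determined, and $X^2Y\equiv c_0^3\,\bar r_1^{\,6}\,\bar t_1^{\,3}$. This leaves $x^{o(1)}$ classes for $(t_1,t_2)$ modulo $r'$, and hence $\lesssim(S/r')^2$ choices.

By (10), the sum of $|G_X|^2$ over all tuples with this $\ell$ is $\lesssim S^2(S+M^2)M$. The number of such tuples is $\lesssim(S/g)^2(M/\ell)^2$. Apply Cauchy–Schwarz, sum over $\ell$, and restore the terms $m=m'$. This gives
$$\sum_{r_1,t_1,t_2}\ \sum_{m\equiv m'\,(r_1)}\big|G_X(Y\bar m,Y\overline{m'})\big|\lesssim\frac{S^2}g\big(R_1M^2+M^{5/2}+M^{3/2}S^{1/2}\big).$$
We also have
$$\sum_{r_1,t_1,t_2}(\xi,rg)\,Mr_1gg'\lesssim(\xi,r_2g)^2\,MR_1^2S^2/g.$$
Hence, by (9) and Cauchy–Schwarz,
$$\sum_{r_1,t_1,t_2}|\mathcal B|\lesssim\frac{(\xi,r_2g)}g\,R_1S^2M\,\Omega,\qquad\Omega=(MR_1)^{1/2}+M^{3/4}+(MS)^{1/4}.$$

Multiply by $H(DS/g)^{-1/2}$, and sum over $0<|\xi|\lesssim DS/(gH)$, over $g$ and over $r_2$. Together with the zero frequency, this gives
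$$\Theta\lesssim DHM+DS\,(DS)^{1/2}M\,\Omega .$$

### Conclusion

Insert this in (8), using $H\approx D^3/N$ and $MN\ll x$:
$$\Sigma^2\lesssim\frac{D^4M}S+x\,D^{3/2}S^{1/2}\,\Omega .$$
We have $D\ll x^{465/880-\varepsilon}$, $M\ll x^{106/880}$, $S=x^{206/880}$ and $R_1\ll x^{53/880}$. Thus $\Omega\ll x^{79.5/880}$. Since
$$4\cdot465+106-206=1760,\qquad\tfrac32\cdot465+103+79.5=880,$$
we obtain $\Sigma^2\lesssim x^{2-3\varepsilon/2}$. This proves (III), and completes the proofs of Proposition 4 and Theorems 1 and 2. ∎
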